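\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\sm}{\sqrt{\mu}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tf}{\widetilde f}
\newcommand{\tg}{\widetilde g}
\newcommand{\tm}{\widetilde m}
\newcommand{\tU}{\widetilde U}
\newcommand{\tp}{\widetilde\phi}
\newcommand{\tr}{\widetilde\rho}
\newcommand{\tu}{\widetilde u}
\newcommand{\tj}{\widetilde\jmath}
\newcommand{\nn}[1]{[\![#1]\!]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
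\numberwithin{equation}{section}

\begin{document}

\title[Ion-acoustic shocks of the Vlasov--Poisson--Landau system]{Existence and stability of ion-acoustic shock waves for the Vlasov--Poisson--Landau system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-dimensional Vlasov--Poisson--Landau system for ions with Coulomb collisions and Boltzmann electrons. For every electron temperature and Debye length, we construct a nonnegative kinetic profile for each weak shock of the quasineutral Euler system. We then prove that the profile is asymptotically stable up to a time-dependent shift. The perturbation needs one spatial derivative and no zero-mass condition, and its admissible size is independent of the shock strength. The proof uses an idea of Duan, Yang and Yu, a Gaussian velocity weight whose exponent is lowered by the dissipation of the solution. The electric field of a shock never decays and would exhaust such a weight in finite time. We therefore replace the kinetic energy in the weight by a first integral of the ion motion, flattened on a thin layer around the reflected ions. The exponent then only has to satisfy
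$$
q(t)=q_0-\int_0^t\|\partial_t\phi(t')\|_{L^\infty}^2\,dt',
$$
where $\phi$ is the potential in the frame of the shock, and this integral is controlled by the dissipation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Formulation of the problem}
This paper treats the Vlasov--Poisson--Landau system for ions with slab symmetry,
\begin{equation}\label{vpl}
F_t+\xi_1F_x-\tau\phi_xF_{\xi_1}=Q(F,F),\qquad
-\lambda^2\phi_{xx}=\int_{\R^3}F\,d\xi-e^{\phi}.
\end{equation}
The ion distribution $F(t,x,\xi)$ depends on $t\ge0$, $x\in\R$ and $\xi\in\R^3$, and $e^\phi$ is the electron density. The electron temperature $\tau$ and the Debye length $\lambda$ are arbitrary positive constants. Collisions are of Coulomb type:
$$
Q(F_1,F_2)=\nabla_\xi\cdot\big\{(\Phi*F_1)\nabla_\xi F_2-(\Phi*\nabla_\xi F_1)F_2\big\},\qquad
\Phi(z)=\frac1{|z|}\Big(I-\frac{z\otimes z}{|z|^2}\Big).
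$$
Write $M_{[\rho,u,\theta]}=\rho(2\pi\theta)^{-3/2}e^{-|\xi-u|^2/(2\theta)}$. We prescribe the far fields
\begin{equation}\label{far}
[F,\phi]\to[\mu,0]\ \ (x\to+\infty),\qquad [F,\phi]\to[M_-,\log\rho_-]\ \ (x\to-\infty),
\end{equation}
where $\mu=M_{[1,0,1]}$ and $M_-=M_{[\rho_-,(u_-,0,0),\theta_-]}$.

The hyperbolic system behind \eqref{vpl} is the quasineutral Euler system, with pressure $\rho(\theta+\tau)$ and sound speed $(\frac53\theta+\tau)^{1/2}$. Its Rankine--Hugoniot conditions at speed $s$ read
\begin{equation}\label{RH}
\begin{gathered}
\rho_-(u_--s)=-s,\qquad \rho_-u_-(u_--s)+\rho_-(\theta_-+\tau)=1+\tau,\\
\tfrac12(u_--s)^2+\tfrac52\theta_-+\tau\log\rho_-=\tfrac12s^2+\tfrac52 .
\end{gathered}
\end{equation}
We take $s>0$ and $\rho_-=e^\ep$ with a small strength $\ep>0$. Elimination in \eqref{RH} gives
$s^2(4e^{-\ep}-1)=5(1+\tau)-2\tau\ep/(1-e^{-\ep})$. With
$$
c_0=\big(\tfrac53+\tau\big)^{1/2},\qquad \gamma=c_0\big(c_0^2+\tfrac59\big),
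$$
it follows that
\begin{equation}\label{RHexp}
s=c_0+\frac{\gamma\ep}{2c_0^2}+O(\ep^2),\qquad u_-=c_0\ep+O(\ep^2),\qquad \theta_-=1+\tfrac23\ep+O(\ep^2).
\end{equation}
Every weak Lax shock is reduced to this one by a reflection, a Galilean transformation and a scaling.

We ask whether \eqref{vpl} has a traveling wave with these end states, and whether that wave describes the large time behavior of the Cauchy problem. From now on we work in the frame of the shock. Writing $x$ for $x-st$, we have
\begin{equation}\label{eq}
F_t+vF_x-\tau\phi_xF_{\xi_1}=Q(F,F),\qquad -\lambda^2\phi_{xx}=\int_{\R^3}F\,d\xi-e^\phi,\qquad v:=\xi_1-s .
\end{equation}

\begin{definition}
An ion-acoustic shock profile of strength $\ep$ is a stationary solution $[S,\bar\phi]$ of \eqref{eq} that satisfies \eqref{far}.
\end{definition}

\subsection{Weight, norm and main results}
For $f=(F-\mu)/\sm$ we use the operators
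$$
\Gamma(f,g)=\mu^{-1/2}Q(\sm f,\sm g),\qquad Lf=-\Gamma(\sm,f)-\Gamma(f,\sm).
$$
Let $P$ be the $L^2_\xi$ projection onto $\cN=\operatorname{span}\{\sm,\xi\sm,|\xi|^2\sm\}$, and $P^\perp=I-P$. The acoustic mode, its viscosity and the associated Burgers profile are
\begin{equation}\label{ry}
r=\big(c_0\xi_1+\tfrac13|\xi|^2\big)\sm,\qquad
\nu=\langle L^{-1}P^\perp(\xi_1r),\xi_1r\rangle>0,\qquad
y(x)=\frac1{1+e^{\gamma\ep x/\nu}} .
\end{equation}
Thus $\nu y'=-\gamma\ep y(1-y)$. With $\sigma=\Phi*\mu$ and $\sigma(a,b)=a\cdot\sigma b$, the dissipation norm of \cite{Guo02} is
$$
|k|_\sigma^2=\int_{\R^3}\big\{\sigma(\nabla_\xi k,\nabla_\xi k)+\tfrac14\sigma(\xi,\xi)k^2\big\}d\xi,\qquad \|k\|_\sigma^2=\int_\R|k|_\sigma^2\,dx .
$$

\begin{theorem}[Existence]\label{thmE}
Let $\tau,\lambda>0$. For all sufficiently small $\ep>0$ there is an ion-acoustic shock profile with $S\ge0$. It has the form
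$S=(1-y)\mu+yM_-+\sm\,h$, and for $i=0,1,2$,
\begin{equation}\label{prof}
\|\langle\ep x\rangle^2\partial_x^ih\|_\sigma+\|e^{|\xi|^2/8}\partial_x^ih\|_\sigma
+\|\langle\ep x\rangle^2\partial_x^i(\bar\phi-\ep y)\|\le C\ep^{\frac32+i}.
\end{equation}
\end{theorem}

For the Cauchy problem we put $w_{\ell,q}=\jx^\ell e^{q|\xi|^2/2}$ and
$$
\|p\|_{\mathbb H_q}^2=\|w_{2,q}p\|^2+\|w_{0,q}p_x\|^2,\qquad
\|p\|_{\mathbb V_q}^2=\|w_{2,q}p\|_\sigma^2+\|w_{0,q}p_x\|_\sigma^2 .
$$
A \emph{solution} on $[0,T]$ is a distributional solution $F=S+\sm\,p$ of \eqref{eq} with $\phi$ bounded and $p\in L^\infty(0,T;\mathbb H_q)\cap L^2(0,T;\mathbb V_q)$ for some $q>0$.

\begin{definition}[Time-velocity weight]
Given $q_0>0$ and a solution of \eqref{eq}, we set
\begin{equation}\label{q}
q(t)=q_0-\int_0^t\|\phi_t(t')\|_{L^\infty_x}^2\,dt',\qquad w_\ell=w_{\ell,q(t)} .
\end{equation}
\end{definition}

For small $U\in\cN$, let $\mu+\sm\,m(U)$ be the Maxwellian with the same five moments as $\mu+\sm\,U$. Then $m$ is smooth, $Pm(U)=U$, and $m(U)=U+O(|U|^2)$. The macro-micro decomposition of \cite{LYY,LY} takes the form
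$$
f=m(U)+g,\qquad U=Pf,\qquad Pg=0 .
$$
Given a shift $X(t)$, we denote by $\bar f,\bar U,\bar g,\bar\phi,\dots$ the quantities of the profile at the point $x-X(t)$. A tilde denotes a difference, as in $\tf=f-\bar f$. The energy and its dissipation rate are
\begin{equation}\label{ED}
\cE(t)=\|\tf\|_{\mathbb H_{q(t)}}^2,\qquad
\cD(t)=\ep\int_\R|y'(x-X)|\,|\tU|^2dx+\|w_2\tg\|_\sigma^2+\|w_0\tf_x\|_\sigma^2 .
\end{equation}

\begin{theorem}[Stability]\label{thmS}
Let $\tau,\lambda>0$ and $0<q_0\le\frac1{10}$. There are positive constants $\ep_0,\delta_0,C_0$, depending only on $\tau,\lambda,q_0$, with the following property. If $0<\ep\le\ep_0$ and
\begin{equation}\label{small}
\|\mu^{-1/2}(F_0-S)\|_{\mathbb H_{q_0}}\le\delta_0,
\end{equation}
then \eqref{eq} has a unique global solution with $F(0)=F_0$, and $F\ge0$ if $F_0\ge0$. There is a $C^1$ shift with $X(0)=0$ such that $q(t)\ge q_0/2$ for all $t$ and
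\begin{equation}\label{main}
\sup_{t\ge0}\cE(t)+\int_0^\infty\big\{\cD(t)+\ep|\dot X(t)|^2\big\}dt\le C_0\,\cE(0).
\end{equation}
Moreover $\dot X(t)\to0$ as $t\to\infty$, and
\begin{equation}\label{conv}
\lim_{t\to\infty}\Big\{\Big\|\frac{F(t,x,\xi)-S(x-X(t),\xi)}{\sm}\Big\|_{L^\infty_xL^2_\xi}
+\|\phi(t,x)-\bar\phi(x-X(t))\|_{W^{2,\infty}_x}\Big\}=0 .
\end{equation}
\end{theorem}

\begin{remark}
(i) Let $y_*=(1+e^x)^{-1}$. By \eqref{prof}, $S$ is within $C\ep^{1/2}$ of $(1-y_*)\mu+y_*M_-$ in the norm of \eqref{small}. Since $\delta_0$ is independent of $\ep$, the data need not resemble a layer of width $1/\ep$.

(ii) The profile is locally unique. A stationary solution satisfying \eqref{small} is by \eqref{conv} a uniform limit of translates of $S$. As the end states are distinct, it is itself a translate.

(iii) We claim neither a rate in \eqref{conv} nor convergence of $X(t)$. The perturbation need not be integrable in $x$.
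\end{remark}

\subsection{Relevant literature}
For a neutral gas, weak Boltzmann shock profiles were constructed by Caflisch--Nicolaenko \cite{CN}; see also M\'etivier--Zumbrun \cite{MZ}. For hard spheres, Liu--Yu \cite{LY} proved their positivity and their stability under a zero-mass condition, Yu \cite{Yu} removed that condition, and Wang--Yu \cite{WY} treated generic Riemann solutions. Albritton--Bedrossian--Novack \cite{ABN} constructed weak shock profiles for the Landau equation without a field. Li--Wang--Yang--Zhong \cite{LWYZ} proved stability of shocks for the bipolar Vlasov--Poisson--Boltzmann system with hard spheres. Their profiles are those of the neutral gas and carry no electric field.

Collisional ion-acoustic shocks have been studied at the fluid level. Duan--Liu--Zhang \cite{DLZ} proved existence and zero-mass stability for the isothermal Navier--Stokes--Poisson system, and Kang--Kwon--Shim \cite{KKS} removed the zero-mass condition. The heat-conducting system was treated very recently by Duan--Li \cite{DLi} and Li--Yuan \cite{LiYuan}. The works \cite{DLi,KKS,WY} use the method of $a$-contraction with shifts of Kang--Vasseur \cite{KV}, as adapted to large time behavior by Kang--Vasseur--Wang \cite{KVW}.

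For the Vlasov--Poisson--Landau system, Guo \cite{Guo12} obtained global solutions near a constant Maxwellian, using the multiplier $e^{\phi}$ and a hierarchy of velocity weights. Duan--Yang--Zhao \cite{DYZ} used a Gaussian weight with a prescribed decreasing exponent. Both methods rely on time decay of the field. In their study of contact waves for the Landau equation, Duan--Yang--Yu \cite{DYY} let the exponent be driven by the dissipation of the solution, so that no decay rate is needed. This is the idea on which we build. Rarefaction waves for ions were treated by Duan--Liu \cite{DLiu} for Boltzmann collisions, and by Duan--Yang--Yu \cite{DYY2} for Coulomb collisions with a weight of the same kind; see also \cite{DY}. The field of a rarefaction wave tends to zero in time.

We know of no earlier published existence or stability theorem for shock profiles of \eqref{vpl}. Theorems \ref{thmE} and \ref{thmS} establish for the kinetic equation what \cite{DLi,DLZ,KKS,LiYuan} establish for its fluid approximations.

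\subsection{Key points of the proof}
Coulomb collisions control only $\int\jx^{-1}f^2$, while the force produces $\int\phi_x\xi_1f^2$. In the frame of the shock, Guo's multiplier turns the latter into a multiple of $\int(\phi_t-s\phi_x)f^2$. The part containing $\phi_t$ is suited to the weight of \cite{DYY}: we have no decay rate for it, but $\|\phi_t\|_{L^\infty}^2\le C\cD$. The part containing $s\phi_x$ has size $\ep^2$ for all time, and no exponent that stays positive can pay for it.

The new step is to cancel this part exactly. We replace $|\xi|^2/2+\tau\phi$ by
$$
\mathcal H=\tfrac12|\xi|^2+\tau\phi+s(V-v),
$$
where $V$ is the velocity $\operatorname{sgn}(v)\sqrt{v^2+2\tau\phi}$ that the ion would have upstream. This first integral is familiar from collisionless traveling waves, cf.~\cite{STZ}. It is discontinuous for ions reflected by the potential, so we flatten it on a layer $|v|\le3\kappa$ in a way that keeps it invariant. The price is a commutator with the collision operator that is of order one on the layer. However, for large velocities in the layer, $\partial_{\xi_1}$ is nearly tangent to the spheres $|\xi|=\text{const}$, and the Landau diffusion is strongest in those directions. A trace inequality then shows that the commutator costs only a fraction $O(\kappa)$ of the dissipation. This is Lemma \ref{lemW}, which is used for both theorems.

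The profile is built by reduction to the Burgers equation, as in \cite{ABN,CN,MZ}. The loss of velocity weights caused by the force is avoided by an auxiliary equation for the tails, in the spirit of Caflisch's decomposition \cite{Caf}. The macroscopic stability estimate is an $a$-contraction argument, with the relative entropy augmented by the electric energy as in \cite{DLi,KKS}.

\subsection{Organization of the paper}
Section \ref{s2} collects the preliminaries and proves the weighted inequality. The profile is constructed in Section \ref{s3}. Sections \ref{s4} and \ref{s5} contain the non-weighted and weighted energy estimates. Both theorems are completed in Section \ref{s6}. The appendix proves the bilinear estimate and local existence.

\medskip
\noindent{\it Notations.} We write $\langle\cdot,\cdot\rangle$ and $|\cdot|_2$ for the product and norm of $L^2_\xi$, and $(\cdot,\cdot)$ and $\|\cdot\|$ for those of $L^2_x$ or $L^2_{x,\xi}$. The space $H_\sigma$ has norm $|\cdot|_\sigma$, its dual $H'_\sigma$ has norm $|\cdot|_*$, and $\|\cdot\|_*$ is the norm of $L^2_xH'_\sigma$. Also $\langle z\rangle=(1+|z|^2)^{1/2}$ and
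$$
e_0=\sm,\quad e_1=\xi_1\sm,\quad n[f]=\langle f,e_0\rangle,\quad j[f]=\langle f,e_1\rangle,\quad D=\partial_{\xi_1}-\tfrac12\xi_1,
$$
$$
K=(1-\lambda^2\partial_x^2)^{-1},\qquad \Psi(z)=e^z-1-z .
$$
Constants $c,C$ may depend on $\tau,\lambda,q_0$, but never on $\ep$ or on time.

\section{Preliminaries}\label{s2}

\subsection{The collision operator and the Poisson equation}
We use the following facts from \cite{Guo02}. The matrix $\sigma(\xi)$ has an eigenvalue $\approx\jx^{-3}$ in the direction $\xi$ and a double eigenvalue $\approx\jx^{-1}$ on $\xi^\perp$. The operator $L$ is symmetric with kernel $\cN$, and
\begin{equation}\label{coer}
|\jx^{-1/2}k|_2\le C|k|_\sigma,\qquad \langle Lk,k\rangle\ge c|P^\perp k|_\sigma^2 .
\end{equation}
Consequently $|k|_*\le C|\jx^{1/2}k|_2$, and multiplication by a function in $W^{1,\infty}_\xi$ is bounded on $H_\sigma$ and $H_\sigma'$. Let $w=w_{\ell,q}$ with $0\le\ell\le6$ and $0\le q\le\frac14$. Since $\nabla\log w$ is a bounded multiple of $\xi$, we also have
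\begin{equation}\label{wn}
|wk|_\sigma^2\approx\int w^2\big\{\sigma(\nabla k,\nabla k)+\jx^{-1}k^2\big\}d\xi,\qquad
|wvk|_*+|wDk|_*\le C|\jx^2wk|_\sigma .
\end{equation}
For the same weights, Lemma \ref{lemG} in the appendix gives
\begin{equation}\label{Gam}
|w\Gamma(f,g)|_*\le C|\mu^{1/4}f|_2\,|wg|_\sigma .
\end{equation}

The Poisson equation is equivalent to
\begin{equation}\label{Poi}
\phi=Kn[f]-K\Psi(\phi).
\end{equation}
If $n[f]$ is small in $L^\infty$, contraction gives a solution with $\|\phi\|_{W^{2,\infty}}\le C\|n[f]\|_{L^\infty}$. The difference of two bounded potentials solves a linear equation with operator $b(x)-\lambda^2\partial_x^2$, where $b\approx1$. Hence the bounded solution is unique, and it depends on $n[f]$ in a Lipschitz way from $L^2$ to $H^2$ and from $L^\infty$ to $W^{2,\infty}$.

\subsection{The acoustic mode}
For $0\le\zeta\le\tau$, let $\Sigma_\zeta h=h+\zeta n[h]e_0$, and let $\mathsf A_\zeta$ be the restriction of $P\xi_1\Sigma_\zeta$ to $\cN$. It is symmetric for the scalar product $\langle\Sigma_\zeta\cdot,\cdot\rangle$. Computing Gaussian moments shows that its eigenvalues are $0,0,0,\pm(\frac53+\zeta)^{1/2}$, and that $\mathsf A_\tau r=c_0r$. Put $r^*=\Sigma_\tau r$ and $\mathbf e=P^\perp(\xi_1r)$. Then
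\begin{equation}\label{rid}
n[r]=1,\qquad j[r]=c_0,\qquad \xi_1r^*=c_0r+\mathbf e,\qquad\langle r,r^*\rangle=2c_0^2 .
\end{equation}
By \eqref{RHexp}, in all the weighted norms above,
\begin{equation}\label{fm}
f_-:=\mu^{-1/2}(M_--\mu)=\ep r+O(\ep^2).
\end{equation}
For $U,U'\in\cN$ define
$$
\cB U=L^{-1}P^\perp(\xi_1U)\in\cN^\perp,\qquad B(U,U')=\langle\cB U,\xi_1U'\rangle .
$$
The Burnett functions $\cB U$ and all their derivatives are $O(\mu^{1/4})$, see \cite[Lemma 6.1]{DY} or \cite[Lemma 6.2]{DYY}. The form $B$ is symmetric and nonnegative, and $B(r,r)=\nu$. Since $\xi_1U\in\cN$ only when $U$ is a multiple of $e_0$,
\begin{equation}\label{Bpos}
B(U,U)\ge c\,|U-n[U]e_0|^2 .
\end{equation}

\subsection{A weight adapted to the ion trajectories}
For given $f$ and $\phi$, consider the linear differential operator
\begin{equation}\label{T}
\cT h=h_t+vh_x-\tau\phi_xDh-\Gamma(\sm+f,h).
\end{equation}
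The kinetic equation in \eqref{eq} says that $\cT(\sm+f)=0$.

Fix a smooth $\chi$ with $\chi(z)=0$ for $z\le1$ and $\chi(z)=\sqrt z$ for $z\ge4$. For small $\kappa>0$ and $4\tau|\phi|\le\kappa^2$, set
$$
V=\operatorname{sgn}(v)\,\kappa\,\chi\Big(\frac{v^2+2\tau\phi}{\kappa^2}\Big),\qquad
\Theta(\phi,v)=\tau\phi+s(V-v),\qquad \mathcal H=\tfrac12|\xi|^2+\Theta .
$$
The function $V$ vanishes near $v=0$ and equals $v(1+2\tau\phi/v^2)^{1/2}$ for $|v|\ge3\kappa$. Hence $\Theta$ is smooth, and with $C$ independent of $\kappa$,
\begin{equation}\label{Th}
|\Theta|\le C\kappa,\qquad|\Theta_v|\le\frac{C\kappa^2}{\kappa^2+v^2},\qquad|\Theta_\phi|\le\frac C\kappa .
\end{equation}
The vector field $Y=v\partial_x-\tau\phi_x\partial_{\xi_1}$ annihilates $v^2+2\tau\phi$ and $V$. Since
$2\mathcal H=v^2+2\tau\phi+\xi_2^2+\xi_3^2+2sV+s^2$, we get
\begin{equation}\label{YH}
Y\mathcal H=0 .
\end{equation}
Our multiplier is
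$$
W=W_\ell=\jx^\ell\exp\big\{\tfrac12\Theta+q(t)(1+\mathcal H)\big\}.
$$
With $w=w_{\ell,q(t)}$, both $W/w$ and $w/W$ are bounded in $W^{1,\infty}_\xi$. So $W$ and $w$ define equivalent $L^2$, $H_\sigma$ and $H'_\sigma$ norms. We assume
\begin{equation}\label{H}
\begin{gathered}
|\phi|+|\phi_x|+|\phi_t|+|\mu^{1/4}f|_2\le\delta_*\ \text{ for a.e. }(t,x),\qquad 0\le\ell\le4,\\
q\text{ is Lipschitz},\qquad 0\le q\le\tfrac14,\qquad q'(t)\le-\|\phi_t(t)\|_{L^\infty}^2 .
\end{gathered}
\end{equation}

\begin{lemma}\label{lemW}
There are $\kappa,\delta_*,C_1>0$ such that the following holds under \eqref{H}. For $k=Wh$,
\begin{equation}\label{conj}
W\cT h=k_t+Yk+\mathcal Vk-W\Gamma(\sm+f,h),
\end{equation}
where the function $\mathcal V$ satisfies $\mathcal V\ge-C\jx^{-1}$, and
\begin{equation}\label{key}
\langle\mathcal Vk,k\rangle-\langle\Gamma(\sm+f,h),W^2h\rangle+C_1\langle\sm\,k,k\rangle
\ge\tfrac14|k|_\sigma^2+\tfrac14|q'|\,|\jx k|_2^2 .
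\end{equation}
\end{lemma}

\begin{proof}
We first prove the layer inequality
\begin{equation}\label{layer}
\int\jx^{-1}\Theta_v^2\,k^2d\xi\le C\kappa|k|_\sigma^2 .
\end{equation}
On $|v|\ge1$ it follows from \eqref{Th} and \eqref{coer}. On the slab $|v|\le1$ the coordinate $\xi_1$ is bounded, so the vector $(1,0,0)$ has radial component $O(\jx^{-1})$. Therefore $\jx^{-1}|\partial_{\xi_1}k|^2\le C\sigma(\nabla k,\nabla k)$ there. For fixed $\xi'=(\xi_2,\xi_3)$, the bound $\int\Theta_v^2dv\le C\kappa$ and Sobolev's inequality in $\xi_1$ give
$$
\int_{|v|\le1}\Theta_v^2k^2d\xi_1\le C\kappa\int_{|v|\le1}\big(k^2+|\partial_{\xi_1}k|^2\big)d\xi_1 .
$$
Multiplying by $\langle\xi'\rangle^{-1}\approx\jx^{-1}$ and integrating in $\xi'$ proves \eqref{layer}.

Next, $\nabla\cdot\sigma=-\sigma\xi$ and $\nabla\cdot(\sigma\xi)=8\pi\mu$. Hence $\Gamma(\sm,h)=(\nabla-\frac\xi2)\cdot\sigma(\nabla+\frac\xi2)h$, and
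$$
-\langle\Gamma(\sm,h),W^2h\rangle=|k|_\sigma^2-\int\big\{4\pi\mu+\sigma(\nabla\log W,\nabla\log W)\big\}k^2d\xi .
$$
Here $\nabla\log W=q\xi+\ell\jx^{-2}\xi+(\frac12+q)(\Theta_v,0,0)$. As $q\le\frac14$, the braces are at most
$\frac18\sigma(\xi,\xi)+C\jx^{-5}+C\jx^{-1}\Theta_v^2$. The first of these terms contributes at most $\frac12|k|_\sigma^2$. The second is small compared with $\jx^{-1}$ outside a large ball. By \eqref{layer} we can thus fix $\kappa$ and $C_1$ so that $|\Theta|\le\frac12$ and
\begin{equation}\label{key1}
-\langle\Gamma(\sm,h),W^2h\rangle+C_1\langle\sm\,k,k\rangle\ge\tfrac13|k|_\sigma^2 .
\end{equation}
By \eqref{Gam}, $|\langle\Gamma(f,h),W^2h\rangle|\le C\delta_*|k|_\sigma^2$.

Finally, $vh_x-\tau\phi_xDh=Yh-hY(|\xi|^2/4)$, and
$\log W+|\xi|^2/4=\ell\log\jx+q+(\frac12+q)\mathcal H$. By \eqref{YH}, identity \eqref{conj} holds with
$$
\mathcal V=|q'|(1+\mathcal H)-(\tfrac12+q)\Theta_\phi\,\phi_t+\ell\tau\phi_x\xi_1\jx^{-2}.
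$$
We have $1+\mathcal H\ge\frac12\jx^2$ and
$|\phi_t|=(\phi_t^2\jx^2)^{1/3}(|\phi_t|^{1/2}\jx^{-1})^{2/3}$. Young's inequality and $\phi_t^2\le|q'|$ then give
$$
\mathcal V\ge\tfrac14|q'|\jx^2-C\delta_*^{1/2}\jx^{-1}.
$$
Together with \eqref{key1} this proves \eqref{key} for small $\delta_*$.
\end{proof}

\begin{lemma}\label{lemL}
Assume \eqref{H}.

(i) Let $w(0)h_0\in L^2_{x,\xi}$ and $wR\in L^2(0,T;L^2_xH'_\sigma)$. The problem $\cT h=R$, $h(0)=h_0$, has exactly one distributional solution with $wh\in L^2(0,T;L^2_xH_\sigma)$. The function $\|Wh\|^2$ is absolutely continuous, and
\begin{equation}\label{Lin}
\frac d{dt}\|Wh\|^2+c\|wh\|_\sigma^2+c|q'|\,\|\jx wh\|^2\le C\|\mu^{1/4}wh\|^2+C\|wR\|_*^2 .
\end{equation}

(ii) Let $f,\phi,q$ be independent of $t$, and $\|wR\|_*<\infty$. The equation $\cT h+C_1\sm\,h=R$ has exactly one stationary solution with $\|wh\|_\sigma<\infty$, and $\|wh\|_\sigma\le C\|wR\|_*$.
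\end{lemma}

\begin{proof}
We follow the argument used in \cite{Deg} for the Fokker--Planck equation. J.-L.~Lions' theorem \cite[Ch.~III]{Lions} concerns a bilinear form on $\mathbb V\times\mathbb T$, where $\mathbb T$ is a pre-Hilbert space continuously embedded in a Hilbert space $\mathbb V$. If the form is continuous in its first argument and coercive on $\mathbb T$, then every bounded functional on $\mathbb T$ is represented by an element of $\mathbb V$. We apply it to the weak form of \eqref{conj}, with smooth compactly supported test functions. The field $Y$ is antisymmetric, so \eqref{key} gives coercivity, in case (i) after inserting a factor $e^{-Ct}$. This proves existence.

Now take any solution in the stated class. Let $k_\varrho=\chi_1(\xi/\varrho)k$, where $\chi_1$ is a radially decreasing cutoff equal to one on the unit ball. Then $k_\varrho\in L^2_{t,x}H^1_\xi$ and $(\partial_t+v\partial_x)k_\varrho\in L^2_{t,x}H^{-1}_\xi$. Mollification in $x$ commutes with $\partial_t+v\partial_x$, so the equation of $k_\varrho$ may be tested with $k_\varrho$. The commutator of $Y$ with the cutoff contributes at most $C\iint_{|\xi|\ge\varrho}\jx^{-1}k^2$, which tends to zero in $L^1_t$. The collision and source terms converge because $\chi_1^2(\xi/\varrho)k\to k$ in $L^2_{t,x}H_\sigma$. The term with $\mathcal V$ converges by its lower bound and monotone convergence. So the energy identity holds for $k$, and \eqref{key} yields the estimates and uniqueness.
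\end{proof}

\section{Construction of the shock profile}\label{s3}

\subsection{Reformulated stationary problem}
With $S=\mu+\sm f$, we must solve \eqref{Poi} and
\begin{equation}\label{st}
vf_x+\tau\phi_xe_1+Lf=\Gamma(f,f)+\tau\phi_xDf .
\end{equation}
Put $e_*=e_1+\frac s3(|\xi|^2-3)\sm$. We replace the macroscopic part of \eqref{st} by
\begin{equation}\label{cons}
P(vf)+\tau\phi e_1=-\tau\big(\Psi(\phi)-\tfrac12\lambda^2\phi_x^2\big)e_* .
\end{equation}
The $e_0$ component of \eqref{cons} is $j[f]=sn[f]$, which gives $PDf=-n[f]e_*$. The Poisson equation gives $\phi_xn[f]=(\Psi(\phi)-\frac12\lambda^2\phi_x^2)_x$. So the derivative of \eqref{cons} is
\begin{equation}\label{cons2}
P(vf_x)+\tau\phi_xe_1=\tau\phi_xPDf,
\end{equation}
as required. For the constant pair $[f_-,\ep]$, equation \eqref{cons} is equivalent to \eqref{RH}.

Define
$$
\cA h=\big(P^\perp(vh_x)+Lh,\ P(vh)+\tau Kn[h]\,e_1\big),\qquad
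\mathcal J(\phi)=\tau K\Psi(\phi)\,e_1-\tau\big(\Psi(\phi)-\tfrac12\lambda^2\phi_x^2\big)e_* .
$$
By \eqref{Poi}, equation \eqref{cons} says that the second component of $\cA f$ equals $\mathcal J(\phi)$. We also introduce the scalar quantities
$$
\mathfrak a[h]=\nu^{-1}\big\{\langle vh,\cB r\rangle-c_0\tau\lambda^2\partial_xKn[h]\big\},\qquad
\Lambda(R,J)=\langle R,\cB r\rangle-\langle J,r^*\rangle .
$$
From $L\cB r=\mathbf e$, \eqref{rid} and $K-1=\lambda^2\partial_x^2K$ we obtain the identity
\begin{equation}\label{id}
\Lambda(\cA h)=\nu\,\partial_x\mathfrak a[h]+(s-c_0)\langle h,r^*\rangle .
\end{equation}

We work with the norm
$$
\nn h^2=\sum_{0\le i,l\le2}\ep^{1-2i}\|\langle\ep x\rangle^l\jx^{4-2l}\partial_x^ih\|_\sigma^2 ,
$$
and write $\nn\cdot_*$ when $\|\cdot\|_\sigma$ is replaced by $\|\cdot\|_*$. For functions of $x$ alone we use the $L^2_x$ norm and omit the velocity weights. In the variable $\ep x$ these are fixed weighted $H^2$ norms. Hence, uniformly in $\ep$, the scalar norm is an algebra norm, $\nn{\Gamma(h_1,h_2)}_*\le C\nn{h_1}\nn{h_2}$, multiplication by $y$ is bounded, and $\nn{y(1-y)}\le C$. The operators $K$, $\partial_xK$ and $\partial_x^2K$ are also bounded, being convolutions with exponentially decaying measures.

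\subsection{The linear problem}

\begin{lemma}\label{lemA}
Let $\ep$ be small. Let $R$ satisfy $PR=0$, let $J$ take values in $\cN$, and let $\alpha$ be scalar, with the right side of \eqref{Aest} finite. There is a unique pair $h\in L^2_xH_\sigma$, $\beta\in L^2_x$ such that
\begin{equation}\label{bord}
\cA h=(R+\beta\mathbf e,J),\qquad\mathfrak a[h]=\alpha .
\end{equation}
The function $h^\flat=h-\alpha r$ satisfies
\begin{equation}\label{Aest}
\nn{h^\flat}\le C\big(\nn R_*+\nn J+\nn{J_x}+\ep\nn\alpha+\nn{\alpha'}\big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: fixed frequency.} Take the Fourier transform in $x$, with frequency $\omega$, and keep the names of the functions. Let $\zeta=\tau/(1+\lambda^2\omega^2)$ and $g=P^\perp h$. The equation $\cA h=(R,J)$ becomes
\begin{equation}\label{four}
i\omega P^\perp(vh)+Lg=R,\qquad(\mathsf A_\zeta-s)Ph+P(\xi_1g)=J .
\end{equation}
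Since $s>c_0$, the second equation determines $Ph$. The operator that then acts on $g$ is
$$
L+i\omega P^\perp\big\{v-\xi_1\Sigma_\zeta(\mathsf A_\zeta-s)^{-1}P\xi_1\big\},
$$
and the operator in braces is symmetric. By \eqref{coer} and the arguments of Lemma \ref{lemL}, system \eqref{four} has a unique solution in $H_\sigma$. Test its first equation with $g$, and test the combined equation $i\omega(\xi_1\Sigma_\zeta-s)h+Lh=R+i\omega J$ with $\Sigma_\zeta h$. The real parts give
\begin{equation}\label{two}
|g|_\sigma\le C\big(|R|_*+|\omega||Ph|\big),\qquad |g|_\sigma^2\le C\big(|R|_*^2+|\omega||J||Ph|\big).
\end{equation}

Now let $(h,\beta)$ solve \eqref{bord} at frequency $\omega$, and put
$\Delta=|R|_*+\langle\omega\rangle|J|+(\ep+|\omega|)|\alpha|$. Identity \eqref{id} gives
$|\beta|\le C(\Delta+\ep|h^\flat|_\sigma)$.

Suppose first that $|\omega|\le\omega_0$. The first inequality in \eqref{two} gives
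$|g|_\sigma\le C\Delta+C(\ep+\omega_0)|h^\flat|_\sigma$. The second equation in \eqref{four} and the constraint $\mathfrak a[h]=\alpha$ give
$$
|(\mathsf A_\tau-c_0)Ph^\flat|+|B(r,Ph^\flat)|\le C\big(|J|+|g|_\sigma+(\ep+|\omega|)|Ph|\big).
$$
The left side is a norm of $Ph^\flat$, because $r$ spans $\ker(\mathsf A_\tau-c_0)$ and $B(r,r)>0$. Fixing $\omega_0$ small, we obtain
\begin{equation}\label{fr}
|h^\flat|_\sigma+|\beta|\le C\Delta .
\end{equation}
If $|\omega|\ge\omega_0$, then $\zeta$ stays away from $\tau$, so $(\mathsf A_\zeta-s)^{-1}$ is uniformly bounded and $|Ph|\le C(|J|+|g|_\sigma)$. The second inequality in \eqref{two} gives $|h|_\sigma\le C(\Delta+|\beta|)$. As $|\alpha|\le C\Delta$, estimate \eqref{fr} holds again.

By \eqref{fr} the homogeneous problem \eqref{bord} has only the zero solution. Hence $\mathfrak a[\cA^{-1}(\mathbf e,0)]\ne0$ at each frequency, and $\beta$ can be chosen to meet the constraint. Plancherel's theorem gives existence and uniqueness.

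\emph{Step 2: velocity weights.} We have
$$
vh^\flat_x-\Gamma(\sm,h^\flat)+C_1\sm\,h^\flat
=R+\beta\mathbf e+J_x-\alpha'vr-\tau\partial_xKn[h]e_1+\Gamma(h^\flat,\sm)+C_1\sm\,h^\flat .
$$
Lemma \ref{lemL}(ii) with $f=\phi=q=0$ and \eqref{fr} imply, for $0\le\ell\le4$,
\begin{equation}\label{vw}
\|\jx^\ell h^\flat\|_\sigma\le C\Delta_\ell(R,J,\alpha),\qquad
\Delta_\ell:=\|\jx^\ell R\|_*+\|J\|_{H^1}+\ep\|\alpha\|+\|\alpha'\| .
\end{equation}

\emph{Step 3: spatial weights.} For $l=1,2$, the function $(\ep x)^lh$ solves \eqref{bord} with data $(\ep x)^l(R,J,\alpha)$ plus
$$
\Big(l\ep(\ep x)^{l-1}P^\perp(vh),\ \ \tau[K,(\ep x)^l]n[h]\,e_1,\ \ -\nu^{-1}c_0\tau\lambda^2[\partial_xK,(\ep x)^l]n[h]\Big).
$$
The two commutators are bounded in $H^1$ by $C\ep\|\langle\ep x\rangle^{l-1}n[h]\|$. By \eqref{vw} and \eqref{wn},
$$
\|(\ep x)^l\jx^{4-2l}h^\flat\|_\sigma\le C\Delta_{4-2l}\big((\ep x)^l(R,J,\alpha)\big)
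+C\ep\|\langle\ep x\rangle^{l-1}\jx^{6-2l}(\alpha r+h^\flat)\|_\sigma .
$$
The last term is controlled by the case $l-1$. To justify the computation, replace one factor $x$ by $\vartheta^{-1}\sin\vartheta x$ and let $\vartheta\to0$. Since \eqref{bord} commutes with $\partial_x$, \eqref{Aest} follows.
\end{proof}

\subsection{The fixed point}
We now prove Theorem \ref{thmE}, except for the sign of $S$. Let $\mathcal K$ be the set of pairs $(\alpha,h^\flat)$ with
$$
\nn\alpha+\ep^{-1}\nn{\alpha'}\le\ep^{3/2},\qquad\nn{h^\flat}\le C_2\ep^2,
$$
where $C_2$ is chosen below. For such a pair put $h=\alpha r+h^\flat$ and $f=yf_-+h$. For functions of $x$, the symbol $O(\cdot)$ in this subsection refers to $\nn\cdot$ or $\nn\cdot_*$. Constants may depend on $C_2$ unless we say otherwise.

\emph{Step 1: the potential.} For $\psi=\phi-\ep y$, equation \eqref{Poi} reads
$$
\psi=K\alpha+K\big\{n[h^\flat]+\lambda^2\ep y''+y\Psi(\ep)-\Psi(\ep y+\psi)\big\}.
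$$
This is a contraction on the ball $\nn\psi\le\ep$, where the braces are $O(\ep^2)$. Hence
\begin{equation}\label{phi}
\nn{\phi-\ep y-\alpha}+\nn{\phi_x}+\nn{\phi_{xx}}\le C\ep^2 .
\end{equation}

\emph{Step 2: the tails.} Let $\cT$ be the operator \eqref{T} for this $f$ and $\phi$. We define $\hat f=yf_-+\hat h$ by
\begin{equation}\label{tail}
\cT(\sm+\hat f)+C_1\sm\,(\hat f-f)=0 .
\end{equation}
Since $Lf_-=\Gamma(f_-,f_-)$, this means
$$
(\cT+C_1\sm)\hat h=C_1\sm\,h-y'vf_-+\tau\phi_xD(\sm+yf_-)+\Gamma(h,\sm+yf_-)+(y^2-y)\Gamma(f_-,f_-).
$$
For $i\le2$, the $i$-th derivative of the right side has norm $\|w_{4,1/4}\,\cdot\|_*$ at most $C\ep^{i-1/2}(\nn h+\ep^2)$. We apply Lemma \ref{lemL}(ii) with $q=\frac14$ and $\ell=4,2,0$ to $\hat h$ and to the difference quotients of $\hat h$ and $\hat h_x$, in this order. The commutators are $\tau\phi_{xx}D\hat h+\Gamma(f_x,\hat h)$ at first order and
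$$
2\tau\phi_{xx}D\hat h_x+2\Gamma(f_x,\hat h_x)+\tau\phi_{xxx}D\hat h+\Gamma(f_{xx},\hat h)
$$
at second order. By \eqref{wn}, \eqref{Gam}, \eqref{phi} and Sobolev's inequality in $x$, each is controlled by the preceding estimates. Thus
\begin{equation}\label{hat}
\|w_{4-2i,1/4}\,\partial_x^i\hat h\|_\sigma\le C\ep^{i-\frac12}\big(\nn h+\ep^2\big),\qquad i=0,1,2 .
\end{equation}
In particular $\phi_xP^\perp D\hat f=O(\ep^3)$. The spatial decay comes from $\phi_x$, and the Gaussian in \eqref{hat} supplies all polynomial weights.

\emph{Step 3: the source.} Define
\begin{equation}\label{RJ}
(R,J)=\big(\Gamma(f,f)+\tau\phi_xP^\perp D\hat f,\ \mathcal J(\phi)\big)-\cA(yf_-).
\end{equation}
Because $[f_-,\ep]$ solves \eqref{cons},
$$
\mathbf z:=\cA f_-=\big(\Gamma(f_-,f_-),\ \tau\Psi(\ep)(e_1-e_*)\big),\qquad
\cA(yf_-)=y\mathbf z+\big(y'P^\perp(vf_-),\ \tau\lambda^2n[f_-]Ky''e_1\big).
$$
By \eqref{fm} we have $h=\ep^{-1}\alpha f_-+O(\ep^2)$, and also $\nn h^2\le C\ep^3$. Together with \eqref{phi} this gives
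$$
\Gamma(f,f)=\Big(y^2+\frac{2y\alpha}\ep\Big)\Gamma(f_-,f_-)+O(\ep^3),\qquad
\Psi(\phi)=\Big(y^2+\frac{2y\alpha}\ep\Big)\Psi(\ep)+O(\ep^3),
$$
and $(K-1)\Psi(\phi)=\lambda^2\partial_xK\{(e^\phi-1)\phi_x\}=O(\ep^3)$. Therefore
\begin{equation}\label{RJ2}
(R,J)=\Big(y^2-y+\frac{2y\alpha}\ep\Big)\mathbf z-(\ep y'\mathbf e,0)+O(\ep^3),\qquad J_x=O(\ep^3).
\end{equation}
Identity \eqref{id} for the constant $f_-$, with \eqref{RHexp} and \eqref{rid}, yields
$\Lambda(\mathbf z)=(s-c_0)\langle f_-,r^*\rangle=\gamma\ep^2+O(\ep^3)$. The equation of $y$ now cancels the leading terms, and $\Lambda(R,J)=2\gamma\ep y\alpha+O(\ep^3)$. Since $(s-c_0)\langle h,r^*\rangle=\gamma\ep\alpha+O(\ep^3)$, we conclude that
\begin{equation}\label{z}
z:=\Lambda(R,J)-(s-c_0)\langle h,r^*\rangle+\gamma\ep(1-2y)\alpha=O(\ep^3).
\end{equation}

\emph{Step 4: the map.} Let $h^{\flat}_+$ be the function $h^\flat$ of Lemma \ref{lemA} for the data $(R,J,\alpha)$. By \eqref{RJ2}, $\nn{h^\flat_+}\le C'\ep^2+C\ep^3$ with $C'$ independent of $C_2$. We take $C_2=2C'$. Next let
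$$
\alpha_+(x)=\frac1\nu\int_0^x\frac{y'(x)}{y'(x')}z(x')\,dx',\qquad\text{so that}\quad
\nu\alpha_+'+\gamma\ep(1-2y)\alpha_+=z .
$$
The quotient in the integral is at most $4e^{-\gamma\ep|x-x'|/\nu}$. Young's inequality and the differential equation give
\begin{equation}\label{al}
\ep\nn{\alpha_+}+\nn{\alpha_+'}\le C\nn z\le C\ep^3 .
\end{equation}
So for small $\ep$, the map $(\alpha,h^\flat)\mapsto(\alpha_+,h^\flat_+)$ sends $\mathcal K$ into itself.

The set $\mathcal K$ is convex, and it is compact and metrizable in the weak topology. Along a weakly convergent sequence, Rellich's theorem shows that $\mu^{1/4}f$ converges in $C_{\rm loc}(\R;L^2_\xi)$, and $\phi$ converges in $C^1_{\rm loc}$. By \eqref{Gam} we may then pass to the weak limit in \eqref{tail} and \eqref{RJ}. The limits are identified by uniqueness in Lemmas \ref{lemL} and \ref{lemA}. Hence the map is weakly continuous, and the Schauder--Tychonoff theorem gives a fixed point.

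\emph{Step 5: conclusion.} At the fixed point, \eqref{z} says that $\nu\alpha'+(s-c_0)\langle h,r^*\rangle=\Lambda(R,J)$. Comparison with \eqref{id} and \eqref{bord} gives $\beta=0$. By \eqref{RJ}, $f$ satisfies \eqref{cons}, hence \eqref{cons2}. Adding the microscopic component, we get, with $d=\hat f-f$,
$$
vf_x+\tau\phi_xe_1+Lf=\Gamma(f,f)+\tau\phi_xD\hat f-\tau\phi_xPDd .
$$
Subtracting this from \eqref{tail} leaves
$$
vd_x-\Gamma(\sm+f,d)+C_1\sm\,d=\tau\phi_xPDd .
$$
Lemma \ref{lemL}(ii), with zero potential and $\ell=q=0$, gives $\|d\|_\sigma\le C\ep^2\|d\|_\sigma$. So $d=0$ and $f$ solves \eqref{st}. Finally \eqref{al} gives $\nn h\le C\ep^2$, and \eqref{prof} follows from this, \eqref{phi} and \eqref{hat}.\qed

\section{Non-weighted energy estimates}\label{s4}

\subsection{Reformulated system}
From now on $y$, like all barred quantities, is evaluated at $x-X(t)$. Decompose
$$
\tU=\alpha r+U^\flat,\qquad\alpha=\nu^{-1}B(r,\tU),\qquad\alpha_0=\int_\R|y'|\alpha\,dx,
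$$
and note that $\int|y'|dx=1$. The shift is defined by
\begin{equation}\label{X}
\dot X=\gamma c_0^{-2}\alpha_0,\qquad X(0)=0 .
\end{equation}
The right side is continuous in $t$ and Lipschitz in $X$, so $X$ exists as long as the solution does.

We consider a solution on $[0,T]$ with $\int_0^T\|\tf\|_{\mathbb V_{q(t)}}^2dt<\infty$, under the a priori assumption
\begin{equation}\label{ap}
q(T)\ge\tfrac12q_0,\qquad\delta:=\ep+\sup_{[0,T]}\cE^{1/2}\ \text{ is sufficiently small}.
\end{equation}
The symbol $\cO$ stands for any quantity bounded in absolute value by $C\delta\cD$. By Sobolev's inequality, \eqref{prof} and \eqref{X},
\begin{equation}\label{sup}
\sup_x|f|_2+\|f_x\|+\|\phi\|_{W^{2,\infty}}+|\dot X|\le C\delta,\qquad\ep|\dot X|^2\le C\cD .
\end{equation}

The profile enters through two functions. With $\bar w=e^{|\xi|^2/16}$, let
\begin{align*}
b_0&=|\bar w\bar f_x|_\sigma+|\bar w\bar f_{xx}|_\sigma+|\bar w\bar g|_\sigma+|\bar\phi_x|+|\bar\phi_{xx}|+\ep|y'|,\\
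b_1&=|\bar U_x-\ep y'r|+|\bar\phi_x-\ep y'|+\ep^2|y'| .
\end{align*}
Since $q_0\le\frac1{10}$, the weight $\bar w$ dominates every $w_\ell$. With $U_-=Pf_-$ we have
$$
\bar g=\{ym(U_-)-m(yU_-)\}+h-\{m(yU_-+Ph)-m(yU_-)\},
$$
and the first braces are $O(\ep^2y(1-y))$. By \eqref{wn}, $|\bar wk|_\sigma^2\le C|k|_\sigma|\bar w^2k|_\sigma$. So \eqref{prof} and the Cauchy--Schwarz inequality give
\begin{equation}\label{b}
\sup_x\big(|\bar w\bar f|_\sigma+|\bar w\bar f_x|_\sigma+|\bar w\bar g|_\sigma\big)\le C\ep,\qquad
\int_\R\langle\ep(x-X)\rangle\,(b_0^2+\ep b_1)\,dx\le C\ep^3 .
\end{equation}

Next we write the equations of the perturbation. Let $m=m(U)$ and $\tm=m(U)-m(\bar U)$. Since Maxwellians annihilate $Q$,
$\mu^{-1/2}Q(F,F)=\Gamma(\sm+f,g)+\Gamma(g,\sm+m)$. Subtracting the equation of the profile gives
\begin{equation}\label{eg}
\cT\tg=\Gamma(\tg,\sm)-\tau\tp_xe_1-\tm_t-v\tm_x+\cR_0,
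\end{equation}
where
$$
\cR_0=\Gamma(\tf,\bar g)+\Gamma(\tg,m)+\Gamma(\bar g,\tm)+\tau\phi_xD\tm+\tau\tp_xD\bar f+\dot X\bar f_x .
$$
We also have $\cT\tf=\Gamma(\tf,\sm+\bar f)+\tau\tp_xD(\sm+\bar f)+\dot X\bar f_x$. Its derivative is
\begin{equation}\label{ef}
\cT\tf_x=\Gamma(\tf_x,\sm)-\tau\tp_{xx}e_1+\cR_1,
\end{equation}
where
$$
\cR_1=\Gamma(f_x,\tf)+\tau\phi_{xx}D\tf+\partial_x\big\{\Gamma(\tf,\bar f)+\tau\tp_xD\bar f+\dot X\bar f_x\big\}.
$$
For the estimates without weight we move the variable coefficients of $\cT$ to the right:
\begin{align}
\tf_t+v\tf_x+\tau\tp_xe_1+L\tg&=\cR_0':=\cR_0+\tau\phi_xD\tg+\Gamma(f,\tg),\label{e0}\\
\tf_{xt}+v\tf_{xx}+\tau\tp_{xx}e_1+L\tf_x&=\cR_1':=\cR_1+\tau\phi_xD\tf_x+\Gamma(f,\tf_x).\label{e1}
\end{align}
With $\tr=n[\tf]$ and $\tj=j[\tf]$, conservation of mass reads
\begin{equation}\label{mass}
\tr_t+(\tj-s\tr)_x=\dot X\bar\rho_x .
\end{equation}

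\begin{lemma}\label{lemB}
Under \eqref{ap} we have $\|\phi_t\|_{L^\infty}\le C\|\tU_x\|$ and
\begin{gather}
\int_\R(b_0^2+\ep b_1)\big(|\tU|^2+\tp^2+|\dot X|^2\big)dx\le C\ep^2\cD,\label{B1}\\
\|w_2\cR_0\|_*+\|w_0\cR_1\|_*+\|\cR_0'\|_*+\|\cR_1'\|_*\le C\delta\cD^{1/2},\label{B2}\\
\|\tp_x\|_{H^2}+\|\tp_t\|_{H^2}+\|\tU_t\|+\|w_2(\tm_t+v\tm_x)\|_*\le C\|\tf_x\|_\sigma+C\delta\cD^{1/2},\label{B3}\\
\|\partial\tr-(1-\lambda^2\partial_x^2)\partial\tp\|\le C\delta\cD^{1/2},\qquad\partial\in\{\partial_t,\partial_x\}.\label{B4}
\end{gather}
\end{lemma}

\begin{proof}
The first claim follows from $(e^\phi-\lambda^2\partial_x^2)\phi_t=-(\tj-s\tr)_x$. Integrating the inequality
$|\tU(x)|^2\le2|\tU(x')|^2+2|x-x'|\|\tU_x\|^2$ against $|y'|dx'$ gives
\begin{equation}\label{hardy}
|\tU(x)|^2\le C\ep^{-1}\langle\ep(x-X)\rangle\,\cD .
\end{equation}
With \eqref{sup} and \eqref{b}, this proves \eqref{B1} for $\tU$ and $\dot X$. The Poisson equation gives
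\begin{equation}\label{P2}
|\tp-\tr|\le\lambda^2|\tp_{xx}|+C\delta|\tp|,\qquad
(e^\phi-\lambda^2\partial_x^2)\partial\tp=\partial\tr-(e^\phi-e^{\bar\phi})\partial\bar\phi .
\end{equation}
Hence $\|\tp_x\|_{H^2}\le C\|\tr_x\|+C\|b_0\tr\|+C\ep\|\tp_{xx}\|$, which is the bound on $\tp_x$ in \eqref{B3}. Then $\|\tp_{xx}\|_{L^\infty}^2\le C\cD$, so $\tp$ also satisfies \eqref{hardy}. This completes \eqref{B1}.

In each velocity norm that occurs, $\tm$ is bounded by $C|\tU|$, and $\partial\tm$ by $C(|\partial\tU|+b_0|\tU|)$. In particular $\|w_0\tg_x\|_\sigma^2\le C\cD$, and so $\sup_x|w_0\tg|_\sigma^2\le C\cD$. We split $\tf=\tm+\tg$ and use \eqref{wn}, \eqref{Gam}, \eqref{sup} and \eqref{b}. At each $x$,
\begin{multline*}
|w_2\cR_0|_*+|w_0\cR_1|_*\le Cb_0(|\tU|+|\dot X|)+C|f_x|_2\,|w_0\tg|_\sigma\\
+C\delta\big(|w_2\tg|_\sigma+|\tf_x|_\sigma+|\tp_x|+|\tp_{xx}|\big).
\end{multline*}
The term $\phi_{xx}D\tg$ in $\cR_1$ is the reason why $\tg$ carries two more powers of $\jx$ than $\tf_x$. The $L^2_x$ norm of the right side is at most $C\delta\cD^{1/2}$. The additional terms in $\cR_0'$ and $\cR_1'$ obey the same bound, because $\jx^2\le Cw_0$ by \eqref{ap}. This proves \eqref{B2}.

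Applying $P$ to \eqref{e0} gives the bound on $\tU_t$, and hence the bound on $\tm_t$. The bound on $\tp_t$ and \eqref{B4} follow from \eqref{P2} and \eqref{B1}.
\end{proof}

\subsection{Lower order energy estimates}
Let $M=M_{[\rho,u,\theta]}=\mu+\sm\,m(U)$, and let $\bar M$ be the corresponding Maxwellian of the profile. Set
$$
Z=\log(M/\bar M),\qquad\mathsf h=MZ-M+\bar M,\qquad\mathsf Z=\bar\theta Z\sm\in\cN .
$$
Further set $\bar v=\bar u_1-s$ and $\Pi(z)=ze^z-e^z+1$. The relative free energy is
$$
\eta=\bar\theta\int\mathsf h\,d\xi+\tau e^{\bar\phi}\Pi(\tp)+\tfrac12\tau\lambda^2\tp_x^2\ \approx\ |\tU|^2+\tp^2+\tp_x^2 .
$$
We weight it by $a=1+A_0\ep(1-y)$, so that $a_x=A_0\ep|y'|$.

\begin{lemma}\label{lemS}
There is $A_0>0$, depending only on $\tau$, such that
\begin{equation}\label{ent}
\frac d{dt}\int a\eta\,dx+c\,\ep\int|y'||\tU|^2dx\le\frac78\int B(\tU_x,\tU_x)\,dx+(\xi_1\tU_x,\tg)+\cO .
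\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the identity.} Direct differentiation gives
$$
(\partial_t+v\partial_x)\mathsf h=Z(\partial_t+v\partial_x)(M-\bar M)-(M-\bar M-Z\bar M)(v-\dot X)\partial_x\log\bar M .
$$
The functions $Z$ and $Z_{\xi_1}$ are collision invariants, and
$\int Z_{\xi_1}M\,d\xi=\rho\tu_1/\bar\theta$, $\int Z_{\xi_1}\bar M\,d\xi=\bar\rho\tu_1/\theta$. Testing the equation of $F-S$ with $\bar\theta Z$ therefore yields
\begin{equation}\label{i1}
\partial_t\Big(\bar\theta\!\int\mathsf h\,d\xi\Big)+\partial_x\Big(\bar\theta\!\int v\mathsf h\,d\xi\Big)
=\mathcal S_1-\tau\tp_x\rho\tu_1-\langle\xi_1\mathsf Z,\tg_x\rangle+\dot X\langle\mathsf Z,\bar U_x\rangle,
\end{equation}
where
$$
\mathcal S_1=\int(v-\dot X)\big\{\bar\theta_x\mathsf h-\bar\theta(M-\bar M-Z\bar M)\partial_x\log\bar M\big\}d\xi
-\tau\bar\phi_x\tu_1\Big(\rho-\frac{\bar\rho\bar\theta}\theta\Big).
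$$
In \eqref{mass} we have $\tj-s\tr=\bar v\tr+\rho\tu_1$ and $\tr=e^{\bar\phi}(e^{\tp}-1)-\lambda^2\tp_{xx}$. Multiplying \eqref{mass} by $\tp$ gives
\begin{equation}\label{i2}
\partial_t\big(e^{\bar\phi}\Pi(\tp)\big)+\partial_x\big(\bar ve^{\bar\phi}\Pi(\tp)+\tp\rho\tu_1\big)
-\lambda^2\tp\,\partial_x(\tp_{xt}+\bar v\tp_{xx})
=\mathcal S_2+\tp_x\rho\tu_1+\dot X\bar\rho_x\tp,
\end{equation}
with $\mathcal S_2=-\Psi(\tp)\,\partial_x\{(\bar v-\dot X)e^{\bar\phi}\}$. By \eqref{B1} and \eqref{B3},
$$
-\int a\tp\,\partial_x(\tp_{xt}+\bar v\tp_{xx})\,dx=\int(a\tp_x+a_x\tp)(\tp_{xt}+\bar v\tp_{xx})\,dx=\frac12\frac d{dt}\int a\tp_x^2\,dx+\cO .
$$
Also $\int a_t\eta\,dx=-\dot X\int a_x\eta\,dx=\cO$. The map $U\mapsto\sm\log(M/\mu)$ has the identity as its derivative at $0$. Hence
$$
\mathsf Z=\tU+O(\delta|\tU|),\qquad(a\mathsf Z)_x=\tU_x+O(\delta|\tU_x|+b_0|\tU|).
$$
We add $\tau$ times \eqref{i2} to \eqref{i1}, multiply by $a$ and integrate. The terms $\tp_x\rho\tu_1$ cancel, and
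\begin{equation}\label{i3}
\frac d{dt}\int a\eta=\int a_x\mathcal F+\int a(\mathcal S_1+\tau\mathcal S_2)
+\dot X\!\int a\big(\langle\mathsf Z,\bar U_x\rangle+\tau\tp\bar\rho_x\big)+(\xi_1\tU_x,\tg)+\cO,
\end{equation}
where $\mathcal F=\bar\theta\int v\mathsf h\,d\xi+\tau\bar ve^{\bar\phi}\Pi(\tp)+\tau\tp\rho\tu_1$.

\emph{Step 2: the leading terms.} The functions $\mathcal F,\mathcal S_1,\mathcal S_2$ are smooth in $(\bar U,\bar\phi,s,\dot X,\tU,\tp)$ and vanish to second order at $(\tU,\tp)=0$. The last two are linear in $(\bar U_x,\bar\phi_x)$. In the first three terms on the right of \eqref{i3} we make three replacements.
\begin{itemize}
\item We replace $(\bar U_x,\bar\phi_x)$ by $\ep y'(r,1)$. The error is at most $C\int b_1(|\tU|^2+\tp^2+|\dot X|^2)$.
\item We keep only the lowest Taylor terms, with coefficients frozen at $\bar U=0$, $\bar\phi=0$, $s=c_0$, $\dot X=0$ and $a=1$. The error is at most $C\delta\ep\int|y'|(|\tU|^2+\tp^2+|\dot X|^2)$.
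\item We replace $\tp$ by $\tr$. By \eqref{P2}, the only new error is $C\|\ep y'(|\tU|+|\tp|+|\dot X|)\|\,\|\tp_{xx}\|$.
\end{itemize}
All these errors are $\cO$ by Lemma \ref{lemB}. The coefficient of $\mathcal S_2$ becomes $\ep y'(c_0-c_0)=0$. We are left with
\begin{equation}\label{i4}
\frac d{dt}\int a\eta\,dx=\ep\int|y'|\big\{A_0\mathcal F_0(\tU)-\mathcal S_0(\tU)-\dot X\langle r^*,\tU\rangle\big\}dx+(\xi_1\tU_x,\tg)+\cO .
\end{equation}
Here, with $\mathfrak r=r/\sm$,
\begin{align*}
\mathcal F_0(U)&=\tfrac12\langle(\xi_1-c_0)U,U\rangle-\tfrac12\tau c_0n[U]^2+\tau n[U]j[U]=\tfrac12\langle\Sigma_\tau U,(\mathsf A_\tau-c_0)U\rangle,\\
\mathcal S_0(U)&=\tfrac12\big\langle(\xi_1-c_0)(\tfrac23-\mathfrak r)U,U\big\rangle-\tau j[U]\,\big\langle U,\tfrac13|\xi|^2\sm\big\rangle .
\end{align*}
The eigenvalue $c_0$ of $\mathsf A_\tau$ is the largest one and is simple. Hence $\mathcal F_0(\tU)\le-c|U^\flat|^2$. The Gaussian moments
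$$
\int(\xi_1-c_0)\mathfrak r^2\mu\,d\xi=-c_0\tau,\qquad\int(\xi_1-c_0)\mathfrak r^3\mu\,d\xi=-2c_0^3+\tfrac{70}9c_0
$$
give $\mathcal S_0(r)=-\frac13c_0\tau+c_0^3-\frac{35}9c_0-\frac53c_0\tau=-\gamma$. Thus
$-\mathcal S_0(\tU)\le\frac54\gamma\alpha^2+C|U^\flat|^2$. By \eqref{X} and \eqref{rid},
$$
-\dot X\int|y'|\langle r^*,\tU\rangle dx\le-2\gamma\alpha_0^2+\int|y'|\big(\tfrac14\gamma\alpha^2+C|U^\flat|^2\big)dx .
$$
These constants depend only on $\tau$. We fix $A_0$ so large that the first term on the right of \eqref{i4} is at most
\begin{equation}\label{i5}
\ep\int|y'|\big(\tfrac32\gamma\alpha^2-|U^\flat|^2\big)dx-2\gamma\ep\alpha_0^2 .
\end{equation}

\emph{Step 3: the Poincar\'e inequality.} Regard $\alpha$ as a function of $y\in(0,1)$. The inequality of \cite[Lemma 2.9]{KV} states that
$\int_0^1|\alpha-\alpha_0|^2dy\le\frac12\int_0^1y(1-y)|\partial_y\alpha|^2dy$. Since $\nu|y'|=\gamma\ep y(1-y)$, it gives
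$$
2\gamma\ep\int|y'|\alpha^2dx\le2\gamma\ep\alpha_0^2+\nu\|\alpha_x\|^2\le2\gamma\ep\alpha_0^2+\int B(\tU_x,\tU_x)\,dx .
$$
The last step is the Cauchy--Schwarz inequality for $B$. Using $\frac78$ times this inequality, we bound \eqref{i5} by
$\frac78\int B(\tU_x,\tU_x)-\ep\int|y'|(\frac14\gamma\alpha^2+|U^\flat|^2)$. This proves \eqref{ent}.
\end{proof}

The viscous dissipation is hidden in the term $(\xi_1\tU_x,\tg)$. We extract it with two interaction functionals of Kawashima's type \cite{Kaw},
$$
I_1=(\tf,\cB\tU_x)=-(\tf_x,\cB\tU),\qquad I_2=(\tj,\tr_x).
$$
Test \eqref{e0} with $\cB\tU_x\in\cN^\perp$. We have $(L\tg,\cB\tU_x)=(\xi_1\tU_x,\tg)$ and $(v\tU_x,\cB\tU_x)=\int B(\tU_x,\tU_x)$. Moreover $\frac d{dt}I_1=(\tf_t,\cB\tU_x)-(P^\perp\tf_x,\cB\tU_t)$. By \eqref{B2} and \eqref{B3},
\begin{equation}\label{I1}
\frac d{dt}I_1+\int B(\tU_x,\tU_x)\,dx+(\xi_1\tU_x,\tg)\le C\|P^\perp\tf_x\|_\sigma\|\tf_x\|_\sigma+\cO .
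\end{equation}
The $e_1$ component of \eqref{e0}, together with \eqref{mass}, gives
$$
\frac d{dt}I_2+\big(\langle\xi_1\tf_x,e_1\rangle+\tau\tp_x,\tr_x\big)=\|\tj_x\|^2+\cO .
$$
Here $(\tp_x,\tr_x)\ge-C\delta\cD$ by \eqref{B4}, and $|\langle\xi_1\tf_x,e_1\rangle-\tr_x|\le C|\tf_x-\tr_xe_0|_\sigma$. By \eqref{Bpos},
\begin{equation}\label{I2}
\frac d{dt}I_2+\frac12\|\tr_x\|^2\le C\int B(\tU_x,\tU_x)\,dx+C\|P^\perp\tf_x\|_\sigma^2+\cO .
\end{equation}
Finally we put $\tf=\tm+\tg$ in \eqref{e0} and test with $\tg$. By \eqref{coer}, \eqref{B2} and \eqref{B3},
\begin{equation}\label{g0}
\frac d{dt}\|\tg\|^2+c\|\tg\|_\sigma^2\le C\|\tf_x\|_\sigma^2+\cO .
\end{equation}

\subsection{High order energy estimates}
We test \eqref{e1} with $\tf_x$, which is justified as in Lemma \ref{lemL}. By \eqref{mass}, \eqref{B1} and \eqref{B4}, the field term is
$$
\tau(\tp_{xx},\tj_x)=\tau\big(\tp_{xx},(1-\lambda^2\partial_x^2)(s\tp_x-\tp_t)\big)+\cO
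=\frac\tau2\frac d{dt}\big(\|\tp_x\|^2+\lambda^2\|\tp_{xx}\|^2\big)+\cO .
$$
Hence $E_1=\|\tf_x\|^2+\tau\|\tp_x\|^2+\tau\lambda^2\|\tp_{xx}\|^2$ satisfies
\begin{equation}\label{E1}
\frac d{dt}E_1+c\|P^\perp\tf_x\|_\sigma^2\le\cO .
\end{equation}

Now define
$$
E_0=\int a\eta\,dx+I_1+\kappa_1I_2+\kappa_2\|\tg\|^2+C_3E_1 .
$$
We choose $\kappa_1$ small, then $\kappa_2$ small, then $C_3$ large. Since $|I_1|+|I_2|\le C\|\tU\|\|\tf_x\|$, we have $E_0\approx\|\tU\|^2+\|\tg\|^2+\|\tf_x\|^2$. In the sum of \eqref{ent} and \eqref{I1}, the term $(\xi_1\tU_x,\tg)$ cancels and $\frac18\int B(\tU_x,\tU_x)$ remains on the left. With \eqref{I2} and \eqref{Bpos} this controls $\|\tU_x\|^2$. All terms containing $P^\perp\tf_x$ are absorbed by Young's inequality and \eqref{E1}. Including \eqref{g0}, we arrive at
\begin{equation}\label{E0}
\frac d{dt}E_0+c\Big\{\ep\int|y'||\tU|^2dx+\|\tg\|_\sigma^2+\|\tf_x\|_\sigma^2\Big\}\le C\delta\cD .
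\end{equation}

\section{Weighted energy estimates}\label{s5}

The right side of \eqref{E0} contains weighted norms, which we now recover. By \eqref{sup} and Lemma \ref{lemB}, condition \eqref{H} holds with the exponent \eqref{q}. We apply Lemma \ref{lemL}(i) to \eqref{eg} with $\ell=2$ and to \eqref{ef} with $\ell=0$. By \eqref{Gam}, \eqref{B2} and \eqref{B3},
$$
\|w_2\cT\tg\|_*+\|w_0\cT\tf_x\|_*\le C\big(\|\tg\|_\sigma+\|\tf_x\|_\sigma\big)+C\delta\cD^{1/2}.
$$
Since $q\le\frac1{10}$, we also have $\|\mu^{1/4}w_\ell k\|\le C\|k\|_\sigma$. Hence $E_2=\|W_2\tg\|^2+\|W_0\tf_x\|^2$ satisfies
\begin{equation}\label{E2}
\frac d{dt}E_2+c\big(\|w_2\tg\|_\sigma^2+\|w_0\tf_x\|_\sigma^2\big)\le C\big(\|\tg\|_\sigma^2+\|\tf_x\|_\sigma^2\big)+C\delta\cD .
\end{equation}

For small $\kappa_3>0$, estimates \eqref{E0} and \eqref{E2} give
$\frac d{dt}(E_0+\kappa_3E_2)+c\cD\le C\delta\cD$, and $E_0+\kappa_3E_2\approx\cE$. For small $\delta$ the right side is absorbed. By Lemma \ref{lemB} we also have $-q'=\|\phi_t\|_{L^\infty}^2\le C\cD$. So, under \eqref{ap},
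\begin{equation}\label{apriori}
\sup_{[0,T]}\cE+\int_0^T\big\{\cD+\ep|\dot X|^2\big\}dt+q_0-q(T)\le C_0\,\cE(0).
\end{equation}
Neither $C_0$ nor the smallness required of $\delta$ depends on $T$ or $\ep$.

\section{Global existence and large time behavior}\label{s6}

\noindent{\it Proof of Theorem \ref{thmS}.}
Suppose that the solution exists and \eqref{apriori} holds up to a time $t_0\ge0$. For small $\delta_0$ we have $q(t_0)\ge\frac34q_0$. Apply Lemma \ref{lemLoc} at time $t_0$, with the profile $S(\cdot-X(t_0))$ and the exponent $q(t_0)$. It extends the solution to $[0,t_0+T_*]$, where $T_*$ is fixed. On the new interval, \eqref{X} gives
$|\dot X|\le C\cE(t_0)^{1/2}+C|X-X(t_0)|$, so $|X-X(t_0)|\le C\cE(t_0)^{1/2}$. By \eqref{b} it follows that
$$
\cE(t)\le C\cE(t_0)\le CC_0\delta_0^2,\qquad q(t)\ge q(t_0)-CC_0\delta_0^2
$$
there. For small $\ep_0$ and $\delta_0$, assumption \eqref{ap} thus holds on $[0,t_0+T_*]$, and so does \eqref{apriori}. Induction gives a global solution satisfying \eqref{main}. Uniqueness is part of Lemma \ref{lemLoc}.

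By \eqref{B3} and \eqref{E1} we have $0\le E_1\le C\cD$ and $\frac d{dt}E_1\le C\cD$. Since $\cD$ is integrable, $E_1(t)\to0$. Therefore
$$
\sup_x|\tf|_2^2\le2\|\tf\|\,\|\tf_x\|\to0 .
$$
Both $|\dot X|$ and $\|\tp\|_{W^{2,\infty}}$ are at most $C\sup_x|\tf|_2$. This proves \eqref{conv} and $\dot X\to0$.

Suppose finally that $F_0\ge0$. Let $G=F/\sm$, so that $\cT G=0$, and let $G^-=\max\{-G,0\}$. The function $G_0=\sm+yf_-$ is positive and satisfies $|\nabla_\xi G_0|\le C\jx G_0$. On the set $\{G<0\}$, both $G^-$ and $G_0$ are at most $|G-G_0|$. Since $w_2(G-G_0)\in L^2(0,T;L^2_xH_\sigma)$, the function $w_0G^-$ lies in the same space. The operator $\cT$ is local. So the proof of Lemma \ref{lemL}, with the test function $W_0^2G^-$ and an additional cutoff in $x$, gives
$\frac d{dt}\|W_0G^-\|^2\le C\|W_0G^-\|^2$. Hence $G^-=0$.\qed

\medskip
\noindent{\it End of the proof of Theorem \ref{thmE}.}
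The sign of $S$ has not been used so far. We deduce it from stability, following the idea of \cite{LY}. Take $q_0=\frac1{10}$ and $F_0=(1-y)\mu+yM_->0$. By \eqref{prof} the norm in \eqref{small} is at most $C\ep^{3/2}$, which is below $\delta_0$ for small $\ep$. The solution $F$ is nonnegative, and $F(t,x+X(t),\xi)\to S(x,\xi)$ by \eqref{conv}. Hence $S\ge0$.\qed

\section{Appendix}

\subsection{Estimate on $\Gamma$}
The following estimate is known, cf.~\cite{SG} and \cite[Section 6.2]{DYY}. We include a proof because we need the precise form without velocity derivatives of $f$.

\begin{lemma}\label{lemG}
Inequality \eqref{Gam} holds uniformly for $0\le\ell\le6$ and $0\le q\le\frac14$.
\end{lemma}

\begin{proof}
Let $|\mu^{1/4}f|_2=1$, $a_f=\Phi*(\sm f)$ and $b_f=\nabla\cdot a_f$. Then
$$
\langle w\Gamma(f,g),k\rangle=-\int(a_f\mathbf p_1-b_fwg)\cdot\mathbf p_2\,d\xi,
$$
where $\mathbf p_1=(\nabla-\frac\xi2-\nabla\log w)(wg)$ and $\mathbf p_2=(\nabla+\frac\xi2+\nabla\log w)k$. We have
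$\int\sigma(\mathbf p_1,\mathbf p_1)\le C|wg|_\sigma^2$ and $\int\sigma(\mathbf p_2,\mathbf p_2)\le C|k|_\sigma^2$.

Since $\Phi\in L^2_{\rm loc}$ and $\Phi(z)z=0$, the nonnegative matrix $a_{|f|}$ satisfies $|a_{|f|}|+\xi\cdot a_{|f|}\xi\le C\jx^{-1}$. Hence $a_{|f|}\le C\sigma$, and the Cauchy--Schwarz inequality bounds the first term.

Next, $|b_f|\le2|\xi|^{-2}*(\sm|f|)$. We split the convolution at distance one and use the Hardy--Littlewood--Sobolev inequality. This gives $|b_f|\le C\jx^{-2}+\mu^{1/8}b'$ with $\|b'\|_{L^6}\le C$. The second term is thus at most
$$
C\big(|\jx^{-1/2}wg|_2+\|\mu^{1/16}wg\|_{L^3_\xi}\big)\,|\jx^{-3/2}\mathbf p_2|_2\le C|wg|_\sigma|k|_\sigma,
$$
by Sobolev's inequality.
\end{proof}

\subsection{Local existence}

\begin{lemma}\label{lemLoc}
There are $T_*,\delta_1,C>0$, independent of small $\ep$, with the following property. If $q_0/2\le q_1\le q_0$ and $\|p_0\|_{\mathbb H_{q_1}}\le\delta_1$, then \eqref{eq} has a unique solution $F=S+\sm\,p$ on $[0,T_*]$ with $p(0)=p_0$. With $q(t)=q_1-\int_0^t\|\phi_t\|_{L^\infty}^2dt'$, it satisfies
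$$
\sup_{[0,T_*]}\big(\|p\|_{\mathbb H_{q(t)}}^2+\|\phi_t\|_{L^\infty}^2\big)+\int_0^{T_*}\|p\|_{\mathbb V_{q(t)}}^2dt\le C\|p_0\|_{\mathbb H_{q_1}}^2 .
$$
\end{lemma}

\begin{proof}
Here the profile is not shifted. Start from $p^0=0$. Given $p^i$, let $\phi^i$, $q^i$ and $\cT^i$ be the potential, the exponent and the operator associated with $f^i=\bar f+p^i$. Define $p^{i+1}$ by $\cT^i(\sm+f^{i+1})=0$, that is,
\begin{equation}\label{it}
\cT^ip^{i+1}=\Gamma(p^i,\sm+\bar f)+\tau(\phi^i-\bar\phi)_xD(\sm+\bar f),\qquad p^{i+1}(0)=p_0 .
\end{equation}
Every iterate conserves mass, so
\begin{equation}\label{pt}
(e^{\phi^i}-\lambda^2\partial_x^2)\phi^i_t=-\partial_xn[vp^i],\qquad\|\phi_t^i\|_{L^\infty}\le C\|p^i\| .
\end{equation}
Let $N_{i+1}$ be the sum of $\sup_t\|p^{i+1}\|^2_{\mathbb H_{q^i}}$ and $\int\|p^{i+1}\|^2_{\mathbb V_{q^i}}dt$ over $[0,T_*]$, with $T_*\le1$ and $N_0=0$. If $N_i$ is small, then \eqref{H} holds and $q^i\ge q_0/4$.

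We apply Lemma \ref{lemL}(i) to \eqref{it} with $\ell=2$ and to its $x$-derivative with $\ell=0$. The commutator $\tau\phi^i_{xx}Dp^{i+1}+\Gamma(f^i_x,p^{i+1})$ has weighted dual norm at most $C(\ep+N_i^{1/2})\|p^{i+1}\|_{\mathbb V_{q^i}}$, by \eqref{wn}, \eqref{Gam} and Sobolev's inequality. Thus
$$
N_{i+1}\le C\|p_0\|_{\mathbb H_{q_1}}^2+CT_*N_i+C(\ep^2+N_i)N_{i+1}.
$$
To see that $N_{i+1}$ is finite, first mollify the coefficient $f^i$ of $\cT^i$ in $x$ and take difference quotients. The resulting bound is uniform and passes to the limit. For small $T_*$ and $\delta_1$, induction gives $N_i\le C\|p_0\|_{\mathbb H_{q_1}}^2$.

The differences satisfy
\begin{equation}\label{diff}
\cT^i(p^{i+1}-p^i)=\Gamma(p^i-p^{i-1},\sm+f^i)+\tau(\phi^i-\phi^{i-1})_xD(\sm+f^i).
\end{equation}
We use Lemma \ref{lemL}(i) with $\ell=0$ and the exponent $q_0(1-t)/8$. The squared norm of the right side is at most $C(1+\|p^i\|_{\mathbb V_{q_0/4}}^2)\|p^i-p^{i-1}\|^2$. Hence
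$$
\sup_t\|p^{i+1}-p^i\|^2\le C(T_*+\delta_1^2)\sup_t\|p^i-p^{i-1}\|^2,
$$
and $p^i$ converges in $L^\infty_tL^2_{x,\xi}$ to a solution. By \eqref{pt}, $q^i\to q$ uniformly. The stated bound follows by lower semicontinuity.

For uniqueness, write \eqref{diff} for the difference between any other solution and this one, with $\cT$ built from this one. Apply Lemma \ref{lemL}(i) on successive short intervals, with a small linearly decreasing exponent. Gronwall's inequality shows that the difference vanishes.
\end{proof}

\end{document}
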